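# The loop coefficient of Loop Blow-up Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop Blow-up Inflation is driven by a 1-loop correction whose coefficient $c_{\rm loop}$ has so far been estimated in size and assumed to be positive. We compute its leading term when the inflaton divisor is a Kähler–Einstein del Pezzo surface of degree $d$ carrying an O7-plane and an $SO(8)$ stack of D7-branes. Summing over all open and closed string Kaluza-Klein modes, we find that $c_{\rm loop}$ grows logarithmically with the divisor volume. The coefficient of the logarithm is $(18-d)\sqrt d/(64\sqrt2\,\pi^2)$, and so always has the sign that inflation requires. We derive the resulting cosmological observables and show in an example that the effective field theory stays under control. The constant under the logarithm, and a classical correction of the same order, are not derived.

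**Keywords:** String inflation, String loop corrections

## 1 Introduction

Inflation is sensitive to small quantum corrections, and so a string model is predictive only if these can be computed. A good example is Loop Blow-up Inflation [1], the main inflationary model of the review [2]. The inflaton is the volume $\tau$ of a blow-up divisor, and its potential is

$$V=\frac{\hat V}{\mathcal V^3}\left(\beta-\frac{c_{\rm loop}}{\sqrt\tau}\right),\tag{1}$$

where $\mathcal V$ is the overall volume and $\hat V/\mathcal V^2=m_{3/2}^2$ in Planck units. The model works only for $c_{\rm loop}>0$. In [1–3] this sign is assumed, and the size is set to $1/(16\pi^2)$.

Loop corrections to the Kähler potential were computed for toroidal orientifolds in [4]. On Calabi-Yau (CY) manifolds their scaling has been conjectured [5] and supported by field theory arguments [6–8]. Gao, Hebecker, Schreyer and Venken [8] pointed out that a marginal $R^4$ operator on seven-branes, if present, would give a dominant logarithm, but did not compute it. Kim [9] expressed the 1-loop Einstein term through the new supersymmetric index, and developed worldsheet methods at large volume. To our knowledge, the coefficient in (1) has not been obtained for any blow-up divisor.

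In this note we compute the logarithm. Our main result is that the Kaluza-Klein (KK) modes of the D7-branes and of 10D supergravity generate

$$\boxed{\;c_{\rm loop}=\gamma\,\ln\frac{\tau}{\tau_1}\,,\qquad \gamma=\frac{(18-d)\sqrt d}{64\sqrt2\,\pi^2}>0\;}\tag{2}$$

for every del Pezzo divisor of degree $d$ that admits a Kähler–Einstein metric. The constant $\tau_1$ depends on the ultraviolet completion, while $\gamma$ does not. We work at 1-loop in supergravity and at leading order in $\tau/\mathcal V^{2/3}$.

We derive (2) in Sec. 2, where the main step is the closed string sum on the curved geometry. Sec. 2.8 discusses a classical effect that (2) does not include. Sec. 3 gives the consequences for inflation.

## 2 Loop corrections

### 2.1 The setup

Consider a type IIB O3/O7 orientifold of a CY threefold $X$ by an involution $\sigma$. Let $S$ be a del Pezzo blow-up divisor fixed by $\sigma$, with Chern numbers $c_1^2=d$ and $c_2=12-d$. We place four D7-branes and their images on the O7-plane, with no gauge-invariant flux. The D7 tadpole then cancels locally. The gauge theory is pure $SO(8)$, and its gaugino condensate provides the post-inflationary minimum.

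All del Pezzo surfaces, except $\mathbb P^2$ blown up at one or two points, admit a metric with ${\rm Ric}=\lambda g$ [10]. For $\tau\ll\mathcal V^{2/3}$ the geometry near $S$ is Calabi's metric on the canonical bundle [11]:

$$ds^2=y\,ds_S^2+\frac{dy^2}{F}+F\vartheta^2\,,\qquad F=\frac{2\lambda}{3}\left(y-\frac1{y^2}\right),\qquad d\vartheta=\omega_S\,.\tag{3}$$

Here $S$ lies at $y=1$, and $\sigma$ rotates the fibre by $\pi$. We measure Einstein-frame volumes in units of $2\pi\sqrt{\alpha'}$, and $\mathcal V$ is the volume of $X/\sigma$. Then $\tau=2\pi^2d/\lambda^2$ and $M_p^2=4\pi\mathcal V$, so that

$$\frac{\lambda}{M_p^2}=\frac{\sqrt{d/8}}{\mathcal V\sqrt\tau}\,.\tag{4}$$

### 2.2 From the spectrum to the Kähler potential

Our input is the standard 1-loop Kähler potential of a massive $N=1$ multiplet of superspin $j$:

$$\delta K=\frac{w_j}{16\pi^2}\,\frac{M^2}{M_p^2}\left(\ln\frac{M^2}{\Lambda^2}-1\right),\qquad w_j=-\tfrac12(-1)^{2j}(2j+1)\,.\tag{5}$$

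The values $w_0=-1/2$ and $w_{1/2}=1$ are in [12], and $w_{3/2}=2$ is known from 5D supergravity [13]. All of them also follow from $w_0$, since long $N=2$ multiplets do not contribute and so $w_{j-1/2}+2w_j+w_{j+1/2}=0$.

The weight $w_j$ is the supertrace of the squared helicity $h$. With a proper-time cut-off, the sum over multiplets is therefore

$$\delta K=\frac{1}{16\pi^2M_p^2}\int_{\Lambda^{-2}}^\infty\frac{dt}{t^2}\,\Theta(t)\,,\qquad \Theta={\rm Str}\left(h^2e^{-tM^2}\right).\tag{6}$$

This has the same structure as the Einstein term of [9]. We shall find

$$\Theta=\frac{a_{-1}}{t}+a_0+b\,t+\dots\qquad\text{for}\qquad t\to0\,.$$

The cut-off $\Lambda$ is the string scale, and the three terms play different roles:

- $a_{-1}$ gives $\delta K\propto g_s\sqrt\tau/\mathcal V$, which drops out of $V$ by the extended no-scale cancellation [7].
- $a_0$ gives $\delta K\propto\sqrt{g_s}/\mathcal V$, which does not depend on $\tau$.
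- $b$ gives $\delta K=b\,\ln(\Lambda^2/\lambda)/(16\pi^2M_p^2)$.

The rest of the integral and local $\alpha'^4$ operators only shift the argument of this logarithm. Hence we need just $b$. We write $\doteq$ for equality up to $t$-independent terms, and set $\lambda=1$ until Sec. 2.7.

### 2.3 Open strings

Let $L=K_S^{-1}$, and let $D_m=\nabla^\dagger\nabla$ act on sections of $L^m$. The heat kernel expansion [14] gives

$$Z_m\equiv{\rm Tr}\,e^{-tD_m}=\frac{c_1^2}{8t^2}\left[1+\frac{2t}{3}+\left(\frac15+\frac{4c_2}{45c_1^2}-\frac{m^2}{3}\right)t^2+\left(z_3-\frac{14m^2}{45}\right)t^3+\dots\right].\tag{7}$$

We used ${\rm Vol}(S)=2\pi^2c_1^2$ and $\int|{\rm Riem}|^2=32\pi^2c_2$. At order $t^3$, two bundle curvatures contracted with the scalar, Ricci and Riemann curvatures give $(-80+16-48)m^2/360$. The coefficient $z_3$ is independent of $m$ and will cancel.

For each generator of $SO(8)$, the helicity $\pm1$ states come from functions on $S$, and the fermions from $(0,q)$-forms. If $T_q$ is the heat trace on $(0,q)$-forms,

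$$\Theta_{\rm op}=2T_0-\tfrac12(T_0+T_1+T_2)\doteq T_0-T_2\,,$$

since $T_0-T_1+T_2$ is an index. The Weitzenböck formula gives $T_0=Z_0$ and $T_2=e^{-2t}Z_1$. Hence

$$\Theta_{\rm op}\doteq\frac{c_1^2}{4t}+\frac{c_1^2+4c_2}{180}\,t+\dots\tag{8}$$

This can be checked with the exact spectrum of $\mathbb P^2$. Functions have eigenvalues $\frac23k(k+2)$ with multiplicity $(k+1)^3$, while $(0,2)$-forms have eigenvalues $\frac23(k+2)(k+3)$ with multiplicity $\frac12(k+1)(k+4)(2k+5)$. Summing them gives $7/60$ for the coefficient of $t$, in agreement with (8).

### 2.4 Closed strings

Let $T$ be the holomorphic tangent bundle of $X$. The light-cone states of 10D supergravity form $\mathbb V\otimes\mathbb V$, where, with a weight $e^{ih\alpha}$ and a minus sign for fermions,

$$\mathbb V=2\cos\alpha+T+\bar T-e^{i\alpha/2}(1+T)-e^{-i\alpha/2}(1+\bar T)\,.$$

The orientifold projector has two terms, and $h^2$ acts as $-\partial_\alpha^2$ at $\alpha=0$.

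1. The identity gives $\frac14(T-\bar T)^2$. Its heat trace is the constant $\frac12(h^{2,1}-h^{1,1})$.
2. The exchange of the two factors replaces $\alpha$ by $2\alpha$ and $T$ by $P={\rm Sym}^2T-\Lambda^2T$. It gives $3-\frac12(P+\bar P)$, with $\sigma$ inserted in the trace.

Define $H^{p,q}={\rm Tr}\,(\sigma e^{-t\Delta})$ on $(p,q)$-forms. The holomorphic 3-form identifies $T\otimes T$ with $(1,2)$-forms and $\Lambda^2T$ with $(0,1)$-forms. Since it is odd under $\sigma$,

$$\Theta_{\rm cl}\doteq3H^{0,0}+H^{1,2}-2H^{0,1}\,.$$

The normalisation can be tested on the zero modes. The two terms add up to $\frac72+\frac32h^{2,1}_+-\frac12(h^{2,1}_-+h^{1,1}+1)$, which is ${\rm Str}\,h^2$ for the massless O3/O7 spectrum.

The oddness of the 3-form also gives $H^{0,3-q}=-H^{0,q}$ and $H^{1,3}=-H^{1,0}$. The equivariant Dolbeault indices for $p=0,1$ then imply $H^{0,1}\doteq H^{0,0}$ and $H^{1,2}\doteq H^{1,1}-2H^{0,1}$, so that

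$$\Theta_{\rm cl}\doteq H^{1,1}-H^{0,0}\,.$$

A massive $(1,1)$-form is of one of the following kinds: $f\omega$, $\partial\bar\partial f$, the derivative of a co-closed 1-form, or *transverse*. By transverse we mean primitive and annihilated by $\partial^\dagger$ and $\bar\partial^\dagger$. Co-closed 1-forms contribute $2(H^{0,1}-H^{0,0})\doteq0$. Hence

$$\Theta_{\rm cl}\doteq H^{0,0}+H_{\rm transverse}\,.\tag{9}$$

The small-$t$ expansion of these traces is localised on the fixed locus of $\sigma$ [15], and so we can compute it with the metric (3).

### 2.5 Separation of variables

A mode of charge $m$ under fibre rotations takes values in $L^m$ and has $\sigma=(-1)^m$. We shall reduce all modes to the radial operators

$$\mathcal R(n;A,C)=-\partial_yF\partial_y+\frac{n^2}{F}+\frac Ay+\frac C{y^4}\,.\tag{10}$$

The scalar Laplacian is $-y^{-2}\partial_yy^2F\partial_y+m^2/F+D_m/y$. After rescaling by $y$, it becomes $\mathcal R(m;D_m+\frac23,\frac43)$.

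For transverse forms, introduce the $(1,0)$-form $\xi=dy/F+i\vartheta$. It obeys $\partial\xi=0$ and $\bar\partial\xi=i\omega_S$, and the Kähler form is $\omega=y\omega_S+\frac i2F\xi\wedge\bar\xi$. On forms along $S$,

$$\partial=\partial_S+\xi\wedge\mathcal D_+\,,\qquad\bar\partial=\bar\partial_S+\bar\xi\wedge\mathcal D_-\,,\qquad\mathcal D_\pm=\tfrac12(F\partial_y\pm m)\,.$$

A primitive form $\psi$ is transverse if $\omega\wedge d\psi=0$. The equation $\Delta\psi=E\psi$ then reads $i\partial\bar\partial\psi=-\frac E2\,\omega\wedge\psi$. We write

$$\psi=a+\xi\wedge\tilde v+v\wedge\bar\xi+\frac{iF}{2y^3}\,u\;\xi\wedge\bar\xi\,,\qquad{\rm tr}_S\,a=-\frac u{y^2}\,,$$

where $a$, $v$, $\tilde v$ are forms along $S$ and ${\rm tr}_S$ is the contraction with $\omega_S$. There are three cases.

**Case 1: $u\neq0$.** Two components of $\omega\wedge d\psi=0$ are

$${\rm tr}_S\,\partial_S\tilde v=-y^{-2}\mathcal D_+u\,,\qquad\bar\partial_Sa+i\omega_S\wedge\tilde v=-\omega_S\wedge\left(\frac{\bar\partial_Su}{y^2}+\frac{2iy}{F}\mathcal D_-\tilde v\right).\tag{11}$$

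The component of the eigenvalue equation along $S$ is

$$i\partial_S(\bar\partial_Sa+i\omega_S\wedge\tilde v)=\frac{Eu}{2y}\,{\rm vol}_S\,.$$

Substituting (11), and using $2\bar\partial_S^\dagger\bar\partial_S=D_m-2m$, we obtain a decoupled equation:

$$-y^2\partial_y\left(\frac F{y^2}\partial_yu\right)+\left(\frac{m^2}F+\frac{D_m}y\right)u=Eu\,.$$

On $u/y$ the operator is $\mathcal R(m;D_m+\frac23,-\frac83)$.

A generic eigenfunction of $D_m$ generates five $(1,1)$-forms. Four of them are of the non-transverse kinds listed above, so this mode occurs exactly once. If the eigenfunction is holomorphic, then $\tilde v=0$ and (11) forces $E=0$, so the mode is absent. The same holds for antiholomorphic eigenfunctions.

**Case 2: $u=0$ and $v\neq0$.** Now $v$ is co-closed, and so $v=\partial_S^\dagger\rho$ for a $(2,0)$-form $\rho$, that is, a section of $L^{m-1}$. By the Akizuki–Nakano identity, $2\bar\partial_S^\dagger\bar\partial_S$ acts on $v$ as $\mu=D_{m-1}-4m+2$.

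The forms $v$, $\bar\partial_Sv$, $v\wedge\bar\xi$ and $\bar\partial_Sv\wedge\bar\xi$, with $y$-dependent coefficients, are closed under $\bar\partial$ and $\bar\partial^\dagger$. The transverse mode is $\bar\partial^\dagger$ of the last one. On the coefficient of that form the Laplacian is

$$-(F\partial_y-m)\left(\partial_y+\frac mF\right)+\frac\mu y\,.$$

Extracting a factor $\sqrt F$ and using $F'=2-2F/y$, this becomes $\mathcal R(n;D_{n-2}-6n+\frac{20}3,\frac43)$ with $n=m+1$. The mode is absent if $\rho$ or $v$ is holomorphic. The modes with $\tilde v\neq0$ are the complex conjugates.

**Case 3: $u=v=\tilde v=0$.** Then $a$ is a harmonic primitive form on $S$, and the operator is $\mathcal R(m;0,0)$.

It remains to subtract the absent modes. We use the fact that supersymmetric partners, of the form $\mathcal Q^\dagger\mathcal Q$ and $\mathcal Q\mathcal Q^\dagger$ with $\mathcal Q=\sqrt F(\partial_y\pm m/F)$, have equal heat traces up to a constant.

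- Holomorphic functions, with $m\geq0$, remove $\chi(L^m)$ copies of $\mathcal R(m;2m+\frac23,-\frac83)$.
- Holomorphic $\rho$, with $m\geq1$, remove $\chi(L^{m-1})=\chi(L^{-m})$ copies of $\mathcal R(m+1;-4m-\frac43,\frac43)$. This is the partner of $\mathcal R(-m;-2m+\frac23,-\frac83)$, and so it extends the previous sum to all integers. Complex conjugation doubles the result.
- Holomorphic $v$ remove the partner of $\mathcal R(m;0,0)$. Together with their conjugates and Case 3, they give a net multiplicity $-\chi(\Omega_S^1\otimes L^m)$.

At $m=0$ this counting removes the constant function twice and includes the non-primitive form $\omega_S$. The two errors cancel, as the corresponding operators share a partner. Writing $\langle n;A,C\rangle={\rm Tr}\,e^{-t\mathcal R(n;A,C)}$, with a sum over the spectrum of any $D$ that appears, (9) becomes

$$\begin{aligned}\Theta_{\rm cl}\doteq\sum_{n\in\mathbb Z}(-1)^n\Big\{&\langle n;D_n+\tfrac23,\tfrac43\rangle+\langle n;D_n+\tfrac23,-\tfrac83\rangle-\sum_\pm\langle n;D_{n\mp2}\mp6n+\tfrac{20}3,\tfrac43\rangle\\&-2\chi(L^n)\,\langle n;2n+\tfrac23,-\tfrac83\rangle-\chi(\Omega_S^1\otimes L^n)\,\langle n;0,0\rangle\Big\}\,.\end{aligned}\tag{12}$$

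### 2.6 The radial traces

With a cut-off at large $y$, each radial trace has bulk terms that are polynomial in $n$, and terms from the endpoint $y=1$ that are odd in $\nu=|n|$. Polynomials drop out of the Abel sum $\sum_n(-1)^n$, in accordance with the localisation on $S$. We therefore need only the odd terms.

In the variable $z=y^3-1$, the equation $(\mathcal R+E)f=0$ takes the flat form

$$(z\partial_z)^2f=\left(\frac{\nu^2}4+zU\right)f\,,\qquad6U=\frac E{(1+z)^{2/3}}+\frac A{1+z}+\frac C{(1+z)^2}\,.$$

Expanding $U=\sum_jU_jz^j$ and setting $w=E+A+C$, we have

$$6U_0=w\,,\qquad18U_1=-(2w+A+4C)\,,\qquad54U_2=5w+4A+22C\,.$$

With $N=\nu^2-1$, the odd part of the determinant at large $E$ is

$$\ln\det=-\frac\nu2\ln U_0+\nu N\left[\frac{U_1}{12U_0^2}+\frac{(3\nu^2-7)U_1^2}{120U_0^4}-\frac{(\nu^2-4)U_2}{60U_0^3}\right]+\dots\tag{13}$$

The $U_0$ and $U_1$ terms come from Stirling's series for the radial oscillator determinant, $1/\Gamma\big(\frac{1+\nu}2+\frac{U_0}{2\sqrt{U_1}}\big)$. The $U_2$ term is first-order perturbation theory, with

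$$\int_0^\infty dx\,x^{2j+1}I_\nu K_\nu=\frac{j!\,\Gamma(-\frac12-j)}{4\sqrt\pi}\prod_{i=-j}^j(\nu+i)$$

defined by analytic continuation.

The heat trace is the inverse Laplace transform of $\partial_E\ln\det$. Apart from a factor $e^{-t(A+C)}$, this maps $\ln w\to1$ and $w^{-k}\to-t^k/(k-1)!$. We obtain $\langle n;A,C\rangle=-\frac\nu2e^{-t(A+C)}\mathcal K_C$, with

$$\begin{aligned}\mathcal K_C=1&-\frac N3\left(2t+At^2+4Ct^2\right)+\frac{N\nu^2}{15}\left(2t^2+2At^3+\tfrac12A^2t^4+2Ct^3+4ACt^4\right)\\&+\frac N{15}\left(12t^2+2At^3-\tfrac76A^2t^4+32Ct^3-\tfrac{28}3ACt^4\right)+\dots\end{aligned}\tag{14}$$

Here $A$ counts as order $1/t$. The omitted terms are either $O(t^4)$, or $O(t^3)$ and independent of $C$. The latter cancel in the first line of (12), whose four terms have signs $+,+,-,-$. As a check, (14) gives equal $t$ and $t^2$ coefficients for the partners of Sec. 2.5.

The Abel sums of $(-1)^n\nu^p$ are $-\frac12$, $\frac14$, $-\frac12$ for $p=1,3,5$. Summing over $n$ thus gives an overall factor $\frac14$, with the replacements $\nu^2\to-\frac12$ and $\nu^4\to1$. We denote these replacements by square brackets.

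The traces over $S$ are

$$Y_0={\rm Tr}\,e^{-t(D_n+2/3)}\,,\qquad Y_1=\tfrac12\sum_\pm{\rm Tr}\,e^{-t(D_{n\mp2}\mp6n+20/3)}\,,$$

and $A$ acts on them as $-\partial_t$. In units of $c_1^2/8$, and with $\zeta=(4c_2-c_1^2)/(45c_1^2)$, eq. (7) gives

$$Y_0=\frac1{t^2}+\zeta-\frac{n^2}3+O(t)\,,\qquad Y_0-Y_1=\frac6t-18n^2-\frac{50}3+\left(6\zeta+98n^2+\frac{1276}{45}\right)t+\dots$$

Applying (14), we find

$$\left[\mathcal K_{4/3}(Y_0-Y_1)\right]=\frac6t+\frac43+\left(6\zeta-\frac{329}{45}\right)t\,,\qquad\left[\mathcal K_CY_0\right]=\frac1{t^2}+\frac2t+\zeta+\frac16+2C+\left(k_0-\frac C3\right)t\,,$$

where $k_0$ does not depend on $C$. The first line of (12) is $c_1^2/32$ times the sum of

$$2e^{-4t/3}\left[\mathcal K_{4/3}(Y_0-Y_1)\right]=\frac{12}t-\frac{40}3+\left(12\zeta-\frac{338}{45}\right)t$$

and

$$e^{8t/3}\left[\mathcal K_{-8/3}Y_0\right]-e^{-4t/3}\left[\mathcal K_{4/3}Y_0\right]=\frac4t+\frac83+\left(4\zeta+\frac29\right)t\,.$$

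Its coefficient of $t$ is therefore $(8c_2-43c_1^2)/180$.

For the second line of (12), Riemann–Roch gives

$$\chi(L^n)=\chi_0+\tfrac12n(n+1)c_1^2\,,\qquad\chi(\Omega_S^1\otimes L^n)=\chi_1+n^2c_1^2\,,$$

with $\chi_0=(c_1^2+c_2)/12$ and $\chi_1=(c_1^2-5c_2)/6$. The two radial traces are $-\frac\nu2\{1+(2-2n-\frac23N)t\}$ and $-\frac\nu2\{1-\frac23Nt\}$. The coefficient of $t$ is

$$-\frac12\left(3\chi_0-\frac{c_1^2}2\right)-\frac14\left(\chi_1-c_1^2\right)=\frac{c_1^2}3+\frac{c_2}{12}\,.$$

Adding the two lines,

$$\Theta_{\rm cl}\doteq\frac{c_1^2}{2t}+\frac{17c_1^2+23c_2}{180}\,t+\dots\tag{15}$$

### 2.7 The total correction

Combining (8) for the 28 generators of $SO(8)$ with (15), and restoring $\lambda$, we obtain

$$b=\lambda\,\frac{28(c_1^2+4c_2)+17c_1^2+23c_2}{180}=\lambda\,\frac{c_1^2+3c_2}4=\lambda\,\frac{18-d}2\,.\tag{16}$$

The open and closed string terms are separately positive. Note that a factor 45 cancels from the coefficients of both Chern numbers when the gauge group has dimension 28. This is the value selected by tadpole cancellation, which did not enter the evaluation of (8) or (15).

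The ratio $\Lambda^2/\lambda$ scales as $\sqrt{g_s\tau}$. Using (4), the logarithmic term is

$$\delta K=\frac\gamma2\,\frac{\ln(\tau/\tau_0)}{\mathcal V\sqrt\tau}\,,\tag{17}$$

with $\gamma$ as in (2) and $\tau_0$ a constant.

Let $\mathcal E=\tau^i\partial_i$, summed over all Kähler moduli. Expanding $V=m_{3/2}^2(K^{ij}K_iK_j-3)$ to first order, with $K^{ij}K_j=-\tau^i$ at tree level, gives $\delta V=-m_{3/2}^2\,\mathcal E(\mathcal E+1)\,\delta K$. The factor $1/(\mathcal V\sqrt\tau)$ has degree $-2$, and so

$$\delta V=-\frac{\hat V}{\mathcal V^3}\,\frac\gamma{\sqrt\tau}\left(\ln\frac\tau{\tau_0}-\frac32\right).$$

This establishes (2), with $\tau_1=e^{3/2}\tau_0$. The values of $\gamma$ are shown in Tab. 1.

| $S$ | $\mathbb P^2$ | $\mathbb P^1\times\mathbb P^1$ | dP$_3$ | dP$_4$ | dP$_5$ | dP$_6$ | dP$_7$ | dP$_8$ |
|---|---|---|---|---|---|---|---|---|
| $d$ | 9 | 8 | 6 | 5 | 4 | 3 | 2 | 1 |
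| $16\pi^2\gamma$ | 4.77 | 5.00 | 5.20 | 5.14 | 4.95 | 4.59 | 4.00 | 3.01 |

**Table 1.** Coefficient of the logarithm in $c_{\rm loop}$.

### 2.8 Classical backreaction

The result (16) counts loops of KK modes, which is the effect invoked in [1, 2]. A classical effect arises at the same order: the exchange of closed strings between two $\alpha'^2$ couplings on the seven-branes. It can be logarithmic because $S$ has codimension two, as happens for gauge thresholds [16]. Pure warping generates no potential [8]. For the remainder we have evidence, but no derivation.

Let us switch on $k$ gauge instantons and a T-brane background, in which the vector representation splits as $\bigoplus L^m$ with $\sum m^2=J$. The T-brane requires $\lambda<0$, but $b$ is local and so the result can be continued. The Higgs field pairs the Dolbeault complexes within each $sl_2$ multiplet. A multiplet of spin $s$, coupled to an instanton bundle $\mathcal W$, contributes

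$$\frac12\sum_{m=-s}^s\chi(L^m\otimes\mathcal W)\,e^{2\lambda t[s(s+1)-m(m+1)]}+Z^{\mathcal W}_se^{2\lambda st}-Z^{\mathcal W}_{s+1}e^{-2\lambda(s+1)t}\,,$$

where $Z_m^{\mathcal W}$ is the trace (7) twisted by $\mathcal W$. Using the $SO(8)$ identities ${\rm tr}_{\rm adj}X^2=6\,{\rm tr}X^2$ and ${\rm tr}_{\rm adj}X^4=3({\rm tr}X^2)^2$, the change in $b$ is

$$\Delta b=-4\lambda Q\left(J+\tfrac12\right)-\tfrac12\lambda c_2\,,\qquad Q=k-\tfrac14\left(Jc_1^2+c_2\right).$$

Massive open strings are not expected to affect flux-dependent terms at this order [17]. Hence $\Delta b$ should also be the flux-dependent part of the classical logarithm, which is bilinear in its sources. Indeed $Q$ is exactly the total D3-charge, including the curvature-induced term $-c_2/4$.

If the curvature couplings source only the two tadpoles $Q$ and $J+\frac12$, the classical logarithm adds $\lambda c_2/2$ to $b$ at $J=k=0$. This has the same sign as (16), and would multiply $\gamma$ by a factor between $4/3$ and $1.65$. We do not include it below.

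## 3 Inflation

### 3.1 Inflaton potential

As in [1, 2], we assume that $\mathcal V$ is fixed at leading order and that the vacuum is uplifted to Minkowski. The volume contains a term $-\kappa\tau^{3/2}$ with $\kappa=1/(3\sqrt{2d})$, and the canonical inflaton is $\phi=\sqrt{4\kappa/(3\mathcal V)}\,\tau^{3/4}$. On the plateau,

$$V=\frac{\hat V}{\mathcal V^3}\left(\beta-\gamma\,\frac{\ln(\tau/\tau_1)}{\sqrt\tau}\right),\qquad\frac{V_\tau}V\simeq\frac{\gamma\,\ell}{2\beta\,\tau^{3/2}}\,,\qquad\ell\equiv\ln\frac\tau{\tau_1}-2\,.\tag{18}$$

For any $\tau_1$, the inflaton is driven towards small $\tau$ as soon as $\ell>0$. It reaches the vacuum provided that $\ell$ is still positive at the point $\tau_e$ where non-perturbative terms take over. The choice $\Lambda^2=1/\alpha'$ gives the estimate $e^2\tau_1\sim0.4\,d/g_s$, so this condition is easiest to meet at small $d$.

### 3.2 Inflationary dynamics

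The slow-roll integral is

$$N_e=\frac{3\kappa\beta}{2\gamma\mathcal V}\int_{\tau_e}^{\tau_*}\frac{\tau\,d\tau}\ell=\mathcal N(\tau_*)-\mathcal N(\tau_e)\,,\qquad\mathcal N=\frac{3\kappa\beta\,\tau^2\,I(\ell)}{4\gamma\,\ell\,\mathcal V}\,,\tag{19}$$

where $I(\ell)=2\ell\,e^{-2\ell}\,{\rm Ei}(2\ell)=1+1/(2\ell)+\dots$. The slow-roll parameters are

$$\epsilon=\frac{\gamma\,\ell\,I}{8\beta\sqrt\tau\,\mathcal N}\,,\qquad\eta=-\frac{5I}{8\mathcal N}\left(1-\frac4{5\ell}\right).$$

Since $\epsilon\ll|\eta|$, the observables at horizon exit are

$$n_s\simeq1-\frac{5\,I(\ell_*)}{4\mathcal N_*}\left(1-\frac4{5\ell_*}\right)\simeq1-\frac5{4\mathcal N_*}\left(1-\frac3{10\,\ell_*}+\dots\right),\qquad r=\frac{2\gamma\,\ell_*\,I(\ell_*)}{\beta\sqrt{\tau_*}\,\mathcal N_*}\,.\tag{20}$$

The relation $n_s=1-1.25/N_e$ of [1, 2] is recovered for $\ell_*\to\infty$ and $\mathcal N(\tau_e)\to0$. At large but finite $\ell_*$, the logarithm raises $n_s$.

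### 3.3 Predictions and control over effective field theory

The computed $c_{\rm loop}$ is much larger than $1/(16\pi^2)$, and one might worry that it pushes $\tau_*$ out of the blow-up regime. Let us check this for dP$_8$, where $\gamma=0.0190$ and $\kappa=0.236$.

We take $\hat V=1/\pi$ and $N_e=53$ from [1]. The $SO(8)$ condensate has $a=\pi/3$, and so $\beta\simeq\frac32\kappa\,(a^{-1}\ln\mathcal V)^{3/2}\simeq10$. For the unknown constant we choose $\ell_*=4$, which matches the estimate of Sec. 3.1 for $g_s\simeq0.13$. With an $\mathcal O(1)$ prefactor, the non-perturbative slope overtakes the loop slope at $\tau_e\simeq21$. There $\ell\simeq1.9$ and $\mathcal N\simeq2$, giving $\mathcal N_*\simeq55$.

Eq. (19) then gives $\mathcal V\simeq0.50\,\tau_*^2$. The amplitude $V/(24\pi^2\epsilon)=2.1\times10^{-9}$ fixes

$$\tau_*\simeq180\,,\qquad\mathcal V\simeq1.6\times10^4\,,\qquad\phi_*\simeq0.22\,,\qquad n_s\simeq0.9785\,,\qquad r\simeq2.4\times10^{-5}\,.$$

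At horizon exit $c_{\rm loop}\simeq18/(16\pi^2)$. Even so, $\phi_*$ is essentially the same as in [1], because $\beta$ is larger and $\kappa$ smaller than the values chosen there. The blow-up removes only about $3.5\%$ of the volume, and the curvature of $S$ in string units is $\lambda\alpha'\simeq0.02$.

The spectral index is about $2\sigma$ above the value $0.9728\pm0.0029$ quoted in [2]. Corrections suppressed by powers of $\tau/\mathcal V^{2/3}$ [3] can affect this comparison. At fixed $\ell_*$, $\mathcal N_*$ and $\beta$, a change in $\gamma$ leaves $n_s$ invariant, while $r\propto\gamma^{9/11}$ and $\phi_*\propto\gamma^{9/22}$. The classical term of Sec. 2.8 would thus raise $r$ by about $50\%$ and $\phi_*$ by about $23\%$.

## 4 Conclusions

We computed the leading KK loop correction for a del Pezzo blow-up mode wrapped by an O7-plane and an $SO(8)$ stack. The logarithm anticipated in [8] is present, and its coefficient is fixed by the Chern numbers through $(c_1^2+3c_2)/4$. Open and closed strings both contribute with the sign needed for Loop Blow-up Inflation.

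This replaces the free constant of [1, 2] with $c_{\rm loop}=\gamma\ln(\tau/\tau_1)$, where $16\pi^2\gamma$ lies between $3$ and $5.2$. In our example inflation still takes place at $\phi_*\simeq0.2$, with $r\simeq2\times10^{-5}$ and a slightly larger $n_s$.

Two quantities call for a full string computation. The first is the constant $\tau_1$, which controls the exit from the plateau. The second is the classical exchange term, for which we only gave evidence that it reinforces the loop result.
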